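\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vN}{\mathrm{vN}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}[1]{M_{#1}(\mathbb{C})}
\newcommand{\cone}{\mathcal{P}_M^{\natural}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{Free Groups, QWEP von Neumann Algebras,\\ and Limits of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ando, Haagerup and Winsl\o w characterized the QWEP von Neumann algebras with
separable predual in three ways: as Effros--Mar\'echal limits of injective
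factors, as subalgebras with expectation of Ocneanu ultraproducts, and through
the Gram matrices of the natural cone. We give a short proof of their theorem.
All the matrix approximations are read off from finite-dimensional
representations of a free group, with no reduction to finite von Neumann
algebras and no modular theory of ultraproducts.
\end{abstract}

\section{Introduction}

Kirchberg \cite{K93} discovered that a II$_1$ factor with separable predual
embeds into the ultrapower of the hyperfinite II$_1$ factor exactly when it has
QWEP, that is, when it is a quotient of a C$^*$-algebra with Lance's weak
expectation property (WEP). Haagerup and Winsl\o w \cite{HW1,HW2} found a
topological description of the same factors. Let $H$ be a separable
infinite-dimensional Hilbert space, and give the set $\vN(H)$ of von Neumann
algebras on $H$ the Effros--Mar\'echal topology. Then the embeddable II$_1$
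factors on $H$ are those in the closure of the set $\mathcal{F}_{\rm inj}$ of
injective factors. By \cite{MIP}, there are II$_1$ factors which are not of this
kind.

Ando, Haagerup and Winsl\o w \cite{AHW} extended these results to algebras of
every type. Let us write $M\preceq N$ if there are a unital normal injective
$*$-homomorphism $i\colon M\to N$ and a normal faithful conditional expectation
of $N$ onto $i(M)$. Let $R_\lambda$ and $R_\infty$ be the injective factors of
types III$_\lambda$ and III$_1$. A superscript $\omega$ indicates an Ocneanu
ultraproduct along a fixed free ultrafilter $\omega$ on $\mathbb{N}$.

\begin{theorem}[\cite{AHW}]\label{main}
For $M\in\vN(H)$ and $0<\lambda<1$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $M$ has {\rm QWEP}.
\item[\rm(2)] $M\in\overline{\mathcal{F}_{\rm inj}}$.
\item[\rm(3)] $M\preceq R_\infty^\omega$.
\item[\rm(4)] $M\preceq R_\lambda^\omega$.
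\item[\rm(5)] $M\preceq(\Mat{k_n},\varphi_n)^\omega$ for some integers $k_n$ and
faithful states $\varphi_n$.
\item[\rm(6)] Given $\varepsilon>0$ and vectors $\xi_1,\dots,\xi_n$ in the
natural cone $\cone$, one can find $k\in\mathbb{N}$ and
$a_1,\dots,a_n\in\Mat{k}_+$ with
\[|\ip{\xi_i}{\xi_j}-\tr_k(a_ia_j)|<\varepsilon\qquad(1\le i,j\le n).\]
\end{itemize}
\end{theorem}

The only earlier proof known to us is the original one. To get from (1) to (2),
it passes to finite algebras by Haagerup's reduction theorem \cite{HJX} and
Takesaki duality, and applies Kirchberg's embedding theorem to them. It then
converts embeddings into Effros--Mar\'echal limits \cite[Theorem 3.3]{AHW},
using the standard form of the Groh--Raynaud ultraproduct. That standard form is
needed again in both directions of (1)$\Leftrightarrow$(6). The proof also
relies on the density theorems of \cite{HW2}, and on the theorem of \cite{AH}
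that ultraproducts of a type III$_\lambda$ factor ($\lambda\neq0$) do not depend
on the sequence of states.

None of these results is used here. Instead, we regard unitary generators of $M$
and of $M'$ as two commuting representations of a free group. If $M$ has QWEP,
the pair is continuous for the minimal tensor norm, so its coefficients are
approximated by those of left and right multiplication on a matrix algebra. Weak
convergence of unitaries to a unitary is $*$-strong convergence. We thus
approximate $M$ by matrix algebras and $M'$ by their commutants at the same
time, and this is what Effros--Mar\'echal convergence means. Conditions (3)--(5)
follow easily. The same approximation, applied to a single vector, gives (6).

Several ideas are borrowed. Combining the minimal norm with residual finite
dimensionality goes back to Kirchberg's work on the tracial case (see
\cite{K93,Oz}), and is familiar from Tsirelson's problem \cite{Fr,J+}. To make
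the approximating matrices positive we use the maximality of self-polar forms,
due to Connes and Woronowicz \cite{C74,Wo}, in the manner of Haagerup and Pisier
(see \cite[Chapter 23]{Pi} and \cite{Pi2}). For (6)$\Rightarrow$(1) we keep the
plan of \cite{AHW}, but a matrix inequality takes the place of the standard form
of the ultraproduct. The auxiliary results Theorem \ref{limit}, Theorem
\ref{corner} and Lemma \ref{jordan} are essentially known, and we prove them
too. The results which we quote are collected in \S2.

In \S3 we treat Ocneanu ultraproducts, working from their definition. In \S4 we
prove the approximation lemma, deduce the equivalence of (1)--(5), and then turn
to (6).

\section{Preliminaries}

\subsection{Notation}
On $\Mat{k}$, $\Tr$ is the usual trace and $\tr_k=k^{-1}\Tr$. For a state
$\varphi$ we put $\|x\|_\varphi^\sharp=\varphi(x^*x+xx^*)^{1/2}$.

The relation $\preceq$ is transitive. To verify $M\preceq N$, it suffices to
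find a unital $*$-homomorphism $i\colon M\to N$, a unital completely positive
map $E\colon N\to M$, and normal faithful states $\varphi$ on $M$ and $\psi$ on
$N$ such that
\begin{equation}\label{retract}
E\circ i=\id_M,\qquad \varphi\circ E=\psi .
\end{equation}
Indeed, a positive map which pulls a normal faithful state back to a normal
faithful state is normal and faithful. This applies to $E$ and $i$, and
$i\circ E$ is the required expectation.

\subsection{QWEP and Positive Maps}
A C$^*$-algebra $W\subset\mathbb{B}(K)$ has WEP if the inclusion $W\to W^{**}$
extends to a completely positive contraction on $\mathbb{B}(K)$. Injective von
Neumann algebras have WEP, and WEP is preserved by adjoining a unit. Clearly
QWEP passes to opposite algebras and finite direct sums. We use the following
standard facts, all of which are treated in \cite[\S\S2--4]{Oz} or \cite{BO}.
Here $\mathbb{F}$ is a free group and $C^*(\mathbb{F})$ is its full
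C$^*$-algebra.
\begin{itemize}
\item[(F1)] If $W$ has WEP, then
$W\otimes_{\min}C^*(\mathbb{F})=W\otimes_{\max}C^*(\mathbb{F})$
(Kirchberg \cite{K93,K94}).
\item[(F2)] The finite-dimensional representations of $C^*(\mathbb{F})$ separate
its points (Choi \cite{Ch}).
\item[(F3)] If $A$ has QWEP, then so do $A^{**}$ and every C$^*$-subalgebra of
$A$ which is the range of a projection of norm one, for instance a corner
(\cite[Corollary 3.3]{K93} and Tomiyama's theorem).
\item[(F4)] A unital positive map $E$ is contractive, and $E(x)^2\le E(x^2)$ for
$x=x^*$ (Kadison \cite{Ka}).
\item[(F5)] Let $\theta$ be a unital Jordan $*$-homomorphism from a
C$^*$-algebra $A$ into a von Neumann algebra. There is a central projection $z$
of $\theta(A)''$ such that $z\theta(\cdot)$ is multiplicative and
$(1-z)\theta(\cdot)$ is antimultiplicative (St\o rmer \cite{St}).
\end{itemize}
In (F1) and (F2) the rank of $\mathbb{F}$ is arbitrary, because each finite
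subset of $\mathbb{F}$ lies in a finitely generated free factor, which is a
retract of $\mathbb{F}$.

\subsection{The Natural Cone}\label{sscone}
Let $\varphi$ be a normal faithful state on $M$, with GNS vector $\xi_\varphi$,
modular operator $\Delta$ and modular conjugation $J$. Put
$\Lambda x=\Delta^{1/4}x\xi_\varphi$. The natural cone $\cone$ is the closure of
$\Lambda(M_+)$, and up to a unitary it does not depend on $\varphi$ \cite{Ha}.
The formula
\[\beta(x,y)=\ip{\Lambda x}{\Lambda y}=\ip{xJyJ\xi_\varphi}{\xi_\varphi}
\qquad(x,y\in M_\sa)\]
defines a real inner product on $M_\sa$, with $\beta(x,1)=\varphi(x)$ and
$|\beta(x,y)|\le\|x\|\|y\|$. We need the following well-known form of the
Radon--Nikodym theorem (cf.\ \cite[\S3]{Pi2}).

\begin{lemma}\label{RN}
Let $B$ be a unital {\rm C}$^*$-algebra and let
$s\colon M_\sa\times B_\sa\to\mathbb{R}$ be bilinear and nonnegative on
$M_+\times B_+$, with $s(x,1)=\varphi(x)$. Then $s(x,b)=\beta(x,Tb)$ for a
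unital positive map $T\colon B\to M$.
\end{lemma}
\begin{proof}
If $0\le b\le1$, then $0\le s(\cdot,b)\le\varphi$. Hence
$s(x,b)=\ip{xy'\xi_\varphi}{\xi_\varphi}$ for some $0\le y'\le1$ in $M'=JMJ$,
and we put $Tb=Jy'J$. Since $\beta$ is nondegenerate, $T$ extends linearly and
$T1=1$.
\end{proof}

\subsection{The Ocneanu Ultraproduct}\label{ssultra}
Let $\varphi_n$ be a normal faithful state on $N_n$. The algebra
$B=\ell^\infty(\mathbb{N},N_n)$ of bounded sequences carries the limit state
$\Phi(x)=\lim_{n\to\omega}\varphi_n(x_n)$. Put
\[\cI=\{x\in B;\ \|x\|_\Phi^\sharp=0\},\qquad
\cM=\{x\in B;\ x\cI\subset\cI,\ \cI x\subset\cI\}.\]
These are C$^*$-algebras. The quotient $(N_n,\varphi_n)^\omega=\cM/\cI$ is a von
Neumann algebra, on which $\Phi$ induces a normal faithful state \cite{Oc,AH}.
For a constant sequence $(N,\varphi)$, the elements of $\cI$ are the sequences
tending $*$-strongly to $0$ along $\omega$. The quotient is then independent of
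$\varphi$ and is denoted by $N^\omega$.

\subsection{The Effros--Mar\'echal Topology}
This is the topology on $\vN(H)$ generated by the functions
$N\mapsto\|f|_N\|$, $f\in\mathbb{B}(H)_*$. Given $N_n\in\vN(H)$, consider the
bounded sequences $x_n\in N_n$. The set of their $*$-strong limits is denoted by
$\liminf N_n$, and the von Neumann algebra generated by their weak cluster
points by $\limsup N_n$. By \cite[Theorems 2.8 and 3.5]{HW1}, $N_n\to M$ if and
only if both are equal to $M$, and $(\limsup N_n)'=\liminf N_n'$. In particular
lower limits are von Neumann algebras, and
\begin{equation}\label{EM}
N_n\to M\iff M\subset\liminf N_n\ \text{ and }\ M'\subset\liminf N_n'.
\end{equation}

\subsection{The Factors $R_\lambda$ and $R_\infty$}
As usual we realize $R_\lambda$ and $R_\infty$ as the Powers and Araki--Woods
factors, which are infinite tensor products of matrix algebras. Let
$Q=\bigotimes_n(\Mat{k_n},\psi_n)$, where the $\psi_n$ are faithful states.
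\begin{itemize}
\item[(F6)] We have $R_\infty\vt Q\cong R_\infty$. If for each $n$ all ratios of
eigenvalues of the density matrix of $\psi_n$ lie in $\lambda^{\mathbb{Z}}$,
then also $R_\lambda\vt Q\cong R_\lambda$.
\end{itemize}
This is due to Araki and Woods \cite{AW}: the two products have asymptotic ratio
sets $[0,\infty)$ and $\{0\}\cup\lambda^{\mathbb{Z}}$, and each of these sets
determines an infinite tensor product of matrix algebras up to isomorphism.

\section{Embeddings into Ocneanu Ultraproducts}

We first show that a limit embeds into the corresponding ultraproduct. The
statement and its proof are those of \cite[Theorem 3.1]{AHW}. The much harder
converse proved there will not be needed.

\begin{theorem}\label{limit}
If $N_n\to M$ in $\vN(H)$, then $M\preceq(N_n,\varphi_n)^\omega$ for suitable
normal faithful states $\varphi_n$.
\end{theorem}
\begin{proof}
Let $\chi$ be a normal faithful state on $\mathbb{B}(H)$ and put
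$\varphi_n=\chi|_{N_n}$. Then $\cI$ consists of the sequences tending
$*$-strongly to $0$ along $\omega$, so every bounded $*$-strongly convergent
sequence belongs to $\cM$. For $x\in M=\liminf N_n$, let $i(x)$ be the class of
any such sequence with limit $x$. In the other direction, the weak limit along
$\omega$ defines a unital completely positive map
$E\colon\cM/\cI\to\limsup N_n=M$. Now \eqref{retract} holds for $\chi|_M$ and the
limit state.
\end{proof}

Next we pass from matrices to $R_\lambda$ and $R_\infty$, by placing all the
matrix algebras in a single infinite tensor product.

\begin{theorem}\label{powers}
Let $N=(\Mat{k_n},\varphi_n)^\omega$ and $0<\lambda<1$. Then
$N\preceq R_\lambda^\omega$ and $N\preceq R_\infty^\omega$.
\end{theorem}
\begin{proof}
Write $N=\cM_0/\cI_0$. Round each eigenvalue of the density matrix of
$\varphi_n$ down to a power of $\lambda$, and normalize. The resulting state
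$\psi_n$ satisfies $\lambda\varphi_n\le\psi_n\le\lambda^{-1}\varphi_n$. Thus
replacing $\varphi_n$ by $\psi_n$ changes neither $\cI_0$ nor $\cM_0$.

Put $Q=\bigotimes_n(\Mat{k_n},\psi_n)$, and let $P$ be $R_\lambda\vt Q$ or
$R_\infty\vt Q$ with its product state $\psi$. By (F6) it suffices to show
$N\preceq P^\omega=\cM/\cI$. Regard $\Mat{k_n}$ as the $n$-th tensor factor of
$Q\subset P$. The $\psi$-preserving slice maps $P\to\Mat{k_n}$ give a
conditional expectation
\[E\colon\ell^\infty(\mathbb{N},P)\to\ell^\infty(\mathbb{N},\Mat{k_n})\]
which preserves the limit state $\Psi$. We have $\cI_0\subset\cI$, and
$E(\cI)\subset\cI_0$ by the Schwarz inequality. As $E$ is a bimodule map, it
follows that $E(\cM)\subset\cM_0$. If $x\in\cM_0$ and $y\in\cI$, then
$x^*E(y^*y)x\in\cI_0$, whence
\[\Psi(x^*y^*yx)=\Psi(x^*E(y^*y)x)=0,\qquad
\Psi(yxx^*y^*)\le\|x\|^2\Psi(yy^*)=0.\]
So $\cI\cM_0\subset\cI$, and taking adjoints we get $\cM_0\subset\cM$. This
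inclusion and $E$ induce maps between $N$ and $P^\omega$ which satisfy
\eqref{retract}.
\end{proof}

The last result of this section leads back to QWEP. It is a bidual version of
\cite[Proposition 3.15]{AH}, and the diagonal argument is modelled on
\cite[\S3]{AH}.

\begin{theorem}\label{corner}
In the notation of \S\ref{ssultra}, let $p\in B^{**}$ be the support of $\Phi$.
Then $(N_n,\varphi_n)^\omega\cong pB^{**}p$. In particular,
$(N_n,\varphi_n)^\omega$ has {\rm QWEP} if every $N_n$ is injective.
\end{theorem}
\begin{proof}
For $y\in B^{**}$ we have $\|y\|_\Phi^\sharp=0$ if and only if $yp=py=0$.

\medskip\noindent
\textbf{Claim.} For each $y\in B^{**}$ there is $b\in B$ with $bp=yp$ and
$pb=py$.

\smallskip
By Kaplansky's theorem, choose $b^{(j)}\in B$ with $\|b^{(j)}\|\le\|y\|$ and
$\|b^{(j)}-y\|_\Phi^\sharp<2^{-j-1}$ for $j\ge1$. Let $j(n)$ be the largest
$j\le n$ such that
\[\|b_n^{(l+1)}-b_n^{(l)}\|_{\varphi_n}^\sharp<2^{-l}\qquad(1\le l<j),\]
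and put $b_n=b_n^{(j(n))}$. For each $j$, the set $\{n;\ j(n)\ge j\}$ belongs to
$\omega$, and on this set $\|b_n-b_n^{(j)}\|_{\varphi_n}^\sharp\le2^{1-j}$. Hence
$\|b-y\|_\Phi^\sharp=0$, which proves the claim.

\medskip
An element of $B$ which commutes with $p$ clearly lies in $\cM$. Conversely, let
$x\in\cM$ and apply the claim to $y=(1-p)xp$. Since $pb=0$, we have
$bb^*\in\cI$. Therefore $x^*bb^*x\in\cI$, that is, $b^*xp=0$. Thus
$y^*y=y^*xp=pb^*xp=0$. The same holds for $x^*$, so $x$ commutes with $p$.

Consequently $x\mapsto xp$ is a $*$-homomorphism $\cM\to pB^{**}p$ with kernel
$\cI$, and it is onto by the claim. If the $N_n$ are injective, so is $B$, and
(F3) applies.
\end{proof}

\section{Matrix Approximations of QWEP von Neumann Algebras}

\subsection{The Closure of the Injective Factors}

\begin{theorem}\label{approx}
If $M\in\vN(H)$ has {\rm QWEP}, then there are finite-dimensional factors
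$N_n\in\vN(H)$ with $N_n\to M$.
\end{theorem}

The following lemma is the source of all our matrix approximations.

\begin{lemma}\label{key}
Let $M$ be a {\rm QWEP} von Neumann algebra on a Hilbert space $K$, and let
$C=C^*(\mathbb{F})$ for a free group $\mathbb{F}$. Let $\pi\colon C\to M$ be a
unital $*$-homomorphism and $\pi'\colon C\to M'$ a unital
$*$-antihomomorphism. Given $\xi_1,\dots,\xi_m\in K$, a finite set $S\subset C$
and $\delta>0$, there are a unital $*$-homomorphism $\sigma\colon C\to\Mat{k}$
and $h_1,\dots,h_m\in\Mat{k}$ such that
\[\bigl|\ip{\pi(a)\pi'(b)\xi_i}{\xi_j}-\Tr(\sigma(a)h_i\sigma(b)h_j^*)\bigr|
<\delta\qquad(a,b\in S,\ 1\le i,j\le m).\]
\end{lemma}
\begin{proof}
Write $M$ as a quotient of a unital algebra $W$ with WEP. Every unitary of $M$
is $e^{ix}$ for some $x\in M_\sa$, and so lifts to a unitary of $W$. By freeness,
$\pi$ lifts to a $*$-homomorphism $C\to W$. Since $C^\op\cong C$, (F1) gives a
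representation
\[\Pi\colon\ A:=C\otimes_{\min}C^\op\longrightarrow
W\otimes_{\min}C^\op=W\otimes_{\max}C^\op\longrightarrow\mathbb{B}(K)\]
with $\Pi(a\otimes b)=\pi(a)\pi'(b)$.

For $\sigma\colon C\to\Mat{k}$, let $A$ act on the Hilbert space
$L^2(\Mat{k},\Tr)$ by $\Pi_\sigma(a\otimes b)h=\sigma(a)h\sigma(b)$. The
representation $\Pi_{\sigma\oplus\tau}$ contains $\sigma\otimes\tau^\op$, acting
on an off-diagonal block. By (F2), the $\Pi_\sigma$ therefore separate the
points of $A$. It also contains $\Pi_\sigma\oplus\Pi_\tau$, acting on the
diagonal blocks. So the positive vector functionals of the representations
$\id_m\otimes\Pi_\sigma$ of $M_m(A)$ form a convex cone. A self-adjoint element
on which they are all nonnegative is positive. By the Hahn--Banach theorem, this
cone is weak$^*$ dense in $M_m(A)^*_+$. It remains to approximate the functional
given by $\id_m\otimes\Pi$ and the vector $(\xi_1,\dots,\xi_m)$ on the elements
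$e_{ji}\otimes a\otimes b$ with $a,b\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Choose sequences of unitaries $(u_l)$ and $(v_l)$ which generate $M$ and $M'$.
Let $\mathbb{F}$ be free on $g_1,g_2,\dots$, and define $\pi$ and $\pi'$ by
$\pi(g_l)=u_l$ and $\pi'(g_l)=v_l$. Let $(\xi_i)$ be an orthonormal basis of $H$.

Fix $n$, and apply Lemma \ref{key} to $\xi_1,\dots,\xi_n$ and
$S=\{1,g_1,\dots,g_n\}$. The case $a=b=1$ shows that $h_1,\dots,h_n$ are almost
orthonormal. The Gram--Schmidt process moves them by an amount which tends to
$0$ with $\delta$, independently of $k$. So we may take them orthonormal, with
the estimates of the lemma holding up to $1/n$. Fix a unit vector
$\eta\in\ell^2$. As $H$ is separable and infinite-dimensional, there is a
unitary
\[U_n\colon H\to L^2(\Mat{k},\Tr)\otimes\ell^2,\qquad
U_n\xi_i=h_i\otimes\eta\quad(i\le n).\]
Let $N_n=U_n^*(\Mat{k}\otimes1)U_n$, where $\Mat{k}$ acts by left
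multiplication. Under $U_n$, left and right multiplication by $\sigma(g_l)$
become unitaries $u_{l,n}\in N_n$ and $v_{l,n}\in N_n'$, and
\[|\ip{(u_{l,n}-u_l)\xi_i}{\xi_j}|<\tfrac1n,\qquad
|\ip{(v_{l,n}-v_l)\xi_i}{\xi_j}|<\tfrac1n\qquad(i,j,l\le n).\]
Thus $u_{l,n}\to u_l$ and $v_{l,n}\to v_l$ weakly. All these operators are
unitary, so the convergence is $*$-strong. Hence $M\subset\liminf N_n$ and
$M'\subset\liminf N_n'$, and $N_n\to M$ by \eqref{EM}.
\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(1)--(5)} in Theorem \ref{main}]
Assume (1). Theorem \ref{approx} gives (2), and together with Theorem
\ref{limit} it gives (5). By Theorem \ref{powers}, (5) implies (3) and (4).
Conversely, each of (2)--(5) implies that $M\preceq(N_n,\varphi_n)^\omega$ with
all $N_n$ injective; for (2) this is Theorem \ref{limit}. Then $M$ has QWEP by
Theorem \ref{corner} and (F3).
\end{proof}

\subsection{Gram Matrices of the Natural Cone}

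The next theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{gram}
A von Neumann algebra $M$ with separable predual has {\rm QWEP} if and only if
it satisfies condition {\rm(6)}.
\end{theorem}

From now on we fix a normal faithful state $\varphi$ on $M$, let $M$ act on its
GNS space, and use the notation of \S\ref{sscone}. Two lemmas are needed for the
``if'' part. The first is a known variant of the Powers--St\o rmer inequality
\cite{PS}. We write $\|x\|_r=\tr_k(|x|^r)^{1/r}$.

\begin{lemma}\label{root}
If $g,h\in\Mat{k}_+$ and $x\in\Mat{k}$ is a contraction, then
\[\|g^{1/2}xg^{1/2}-h^{1/2}xh^{1/2}\|_2\le
\|g-h\|_2^{1/2}\bigl(\|g\|_2^{1/2}+\|h\|_2^{1/2}\bigr).\]
\end{lemma}
\begin{proof}
Put $d=g^{1/2}-h^{1/2}$ and $t=g^{1/2}+h^{1/2}$. Then $t\ge\pm d$ and
$g-h=\frac12(dt+td)$. If $\zeta$ is a unit vector with $d\zeta=\mu\zeta$, then
$|\ip{(g-h)\zeta}{\zeta}|=|\mu|\ip{t\zeta}{\zeta}\ge\mu^2$. Squaring and summing
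over an eigenbasis gives $\|d\|_4^4\le\|g-h\|_2^2$. Now apply H\"older's
inequality to $dxg^{1/2}+h^{1/2}xd$.
\end{proof}

The second is a version of a criterion of Kirchberg (see
\cite[Corollary 5.3]{Oz}), and we prove it by his multiplicative domain method.

\begin{lemma}\label{jordan}
Let $B$ be a unital {\rm QWEP} {\rm C}$^*$-algebra and $E\colon B\to M$ a unital
positive map. If every projection of $M$ is of the form $E(x)$ with
$0\le x\le1$, then $M$ has {\rm QWEP}.
\end{lemma}
\begin{proof}
Extend $E$ normally to $B^{**}$, and let $e$ be the support of
$\varphi\circ E$. Then $E(1-e)=0$, so $E(x)=E(exe)$. Hence the restriction of
$E$ to the QWEP algebra $N=eB^{**}e$ satisfies the same hypotheses and is
faithful.

Let $D=\{x\in N_\sa;\ E(x^2)=E(x)^2\}$, and write $x\circ y=\frac12(xy+yx)$. By
(F4), the symmetric bilinear map $E(x\circ y)-E(x)\circ E(y)$ on $N_\sa$ is
positive on the diagonal. Composing it with states and using the
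Cauchy--Schwarz inequality, we see that it vanishes whenever $x\in D$, and that
$D$ is a closed real subspace. By induction, $E(x^m)=E(x)^m$ for $x\in D$. So
$x^2\in D$, and $E$ is a faithful $*$-homomorphism on $C^*(1,x)$. In particular
$E$ is isometric on $D$. If $0\le x\le1$ and $r=E(x)$ is a projection, then
$r=E(x)^2\le E(x^2)\le E(x)=r$, so $x\in D$. Thus $E(D)$ is closed and contains
all projections, which gives $E(D)=M_\sa$. The inverse of $E|_D$ extends to a
unital Jordan $*$-homomorphism $\theta\colon M\to N$ with $E\theta=\id_M$.

Take $z\in N$ as in (F5), and put $c=E(z)$. For a projection $r\in M$, the
positive elements $E(z\theta(r))\le r$ and $E(z\theta(1-r))\le1-r$ have sum $c$.
So $cr=rc=E(z\theta(r))$. It follows that $c$ is central and that
$E(z\theta(x))=cx$ for all $x\in M$. Let $f=1_{[1/2,1]}(c)$ and $q=z\theta(f)$.
The $*$-homomorphism $fM\to qNq$, $x\mapsto z\theta(x)$, has the unital positive
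left inverse $y\mapsto(cf)^{-1}E(y)$. By (F4) and (F3), $fM$ has QWEP. The same
argument, with $1-z$, $1-c$, $1-f$ and $N^\op$ in place of $z$, $c$, $f$ and
$N$, shows that $(1-f)M$ has QWEP. Hence so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gram}]
Suppose that $M$ has QWEP. Let $\mathbb{F}$ be the free group on the set of
unitaries of $M$, let $\pi\colon C=C^*(\mathbb{F})\to M$ be the canonical
surjection, and put $\pi'(b)=J\pi(b)^*J$. Lemma \ref{key}, applied to the single
vector $\xi_\varphi$, gives a net of pairs $(\sigma,h)$, whose index we
suppress, such that
\begin{equation}\label{net}
\Tr(\sigma(a)h\sigma(b)h^*)\longrightarrow\beta(\pi(a),\pi(b))
\qquad(a,b\in C_\sa).
\end{equation}
Since $\beta$ is symmetric, \eqref{net} remains true if we replace $\sigma$ by
$\sigma\oplus\sigma$ and $h$ by
$2^{-1/2}\left(\begin{smallmatrix}0&h\\h^*&0\end{smallmatrix}\right)$. So we may
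assume $h=h^*$.

\medskip\noindent
\textbf{Claim.} Along a subnet, \eqref{net} also holds with $|h|$ in place of
$h$.

\smallskip
Taking $b=1$ in \eqref{net} gives $\Tr(\sigma(a)h^2)\to\varphi(\pi(a))$. In
particular $\Tr(h^2)\to1$, so after passing to a subnet the limits
\[s(a,b)=\lim\Tr(\sigma(a)|h|\sigma(b)|h|)\qquad(a,b\in C_\sa)\]
exist. The real bilinear form $s$ is symmetric, it is nonnegative on
$C_+\times C_+$, and $s(a,1)=\varphi(\pi(a))$. Let $\mu_i$ be the eigenvalues of
$h$, and let $a_{ij}$ be the entries of $\sigma(a)$ in a corresponding
orthonormal basis. Then
\[\sum_{i,j}\mu_i\mu_j|a_{ij}|^2\le\sum_{i,j}|\mu_i\mu_j||a_{ij}|^2
\le\sum_{i,j}\tfrac12(\mu_i^2+\mu_j^2)|a_{ij}|^2 ,\]
which in the limit reads
\begin{equation}\label{sandwich}
\beta(\pi(a),\pi(a))\le s(a,a)\le\varphi(\pi(a)^2).
\end{equation}
By \eqref{sandwich} and the Cauchy--Schwarz inequality, $s$ descends to $M_\sa$.
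Since $\pi(C_+)=M_+$, Lemma \ref{RN} gives a unital positive map
$T\colon M\to M$ with $s(x,y)=\beta(x,Ty)$.

On the inner product space $(M_\sa,\beta)$, the operator $L=T-\id$ is symmetric,
and it is positive semidefinite by \eqref{sandwich}. Hence $\beta(x,L^jx)\ge0$
for all $j\ge0$. By the binomial formula and the contractivity of $T$,
\[m\,\beta(x,Lx)\le\beta(x,T^mx)\le\|x\|^2\qquad(m\in\mathbb{N}).\]
So $\beta(x,Lx)=0$, and $s=\beta$ by polarization. This proves the claim.

\medskip
Now let $x_1,\dots,x_n\in M_+$, and lift them to $b_1,\dots,b_n\in C_+$. If $k$
is the dimension of $\sigma$, the positive matrices
$a_i=\sqrt{k}\,|h|^{1/2}\sigma(b_i)|h|^{1/2}$ satisfy
\[\tr_k(a_ia_j)=\Tr(\sigma(b_i)|h|\sigma(b_j)|h|)\longrightarrow
\ip{\Lambda x_i}{\Lambda x_j}.\]
As $\Lambda(M_+)$ is dense in $\cone$, condition (6) follows.

\medskip
Conversely, suppose that (6) holds. Let $(\xi_i)$ be a dense sequence in
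$\cone$. For each $n$, choose $a_{1,n},\dots,a_{n,n}\in\Mat{k_n}_+$ as in (6)
with $\varepsilon=1/n$, and put $a_{i,n}=0$ for $i>n$. Let $K$ be the
ultraproduct of the real Hilbert spaces $(\Mat{k_n}_\sa,\|\cdot\|_2)$, and let
$K_+$ be the set of vectors represented by sequences of positive matrices. Inner
products between vectors of $K_+$ are nonnegative. Moreover $K_+$ is closed,
being the fixed point set of the $1$-Lipschitz map
$(b_n)_\omega\mapsto((b_n)_+)_\omega$.

The assignment $\xi_i\mapsto(a_{i,n})_\omega$ preserves inner products. It
therefore extends to a real linear isometry $\rho$ from the closed real span of
$\cone$ into $K$, and $\rho(\cone)\subset K_+$. Write
$\rho(\xi_\varphi)=(h_n)_\omega$ with $h_n\ge0$. Let $B$ be the injective
algebra $\ell^\infty(\mathbb{N},\Mat{k_n})$, and define
\[\Gamma\colon B_\sa\to K,\qquad \Gamma x=(h_n^{1/2}x_nh_n^{1/2})_\omega .\]
Then $\Gamma(B_+)\subset K_+$ and $\Gamma1=\rho\Lambda1$. So Lemma \ref{RN}
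gives a unital positive map $E\colon B\to M$ with
\begin{equation}\label{defE}
\beta(y,E(x))=\ip{\rho\Lambda y}{\Gamma x}\qquad(y\in M_\sa,\ x\in B_\sa).
\end{equation}

Let $r\in M$ be a projection. Write $\rho\Lambda r=(b_n)_\omega$ and
$\rho\Lambda(1-r)=(c_n)_\omega$ with $b_n,c_n\ge0$, and put $g_n=b_n+c_n$. Then
$\lim_{n\to\omega}\|g_n-h_n\|_2=0$. Since $0\le b_n\le g_n$, we have
$b_n=g_n^{1/2}x_ng_n^{1/2}$ for some $0\le x_n\le1$. By Lemma \ref{root}, the
element $x=(x_n)_n$ satisfies $\Gamma x=\rho\Lambda r$. Now \eqref{defE} gives
$\beta(y,E(x))=\beta(y,r)$ for all $y$, that is, $E(x)=r$. By Lemma
\ref{jordan}, $M$ has QWEP.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} H. Ando and U. Haagerup, Ultraproducts of von Neumann algebras,
J. Funct. Anal. 266 (2014), 6842--6913.
\bibitem{AHW} H. Ando, U. Haagerup and C. Winsl\o w, Ultraproducts, QWEP von
Neumann algebras, and the Effros--Mar\'echal topology, J. Reine Angew. Math. 715
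(2016), 231--250; arXiv:1306.0460.
\bibitem{AW} H. Araki and E. J. Woods, A classification of factors, Publ. Res.
Inst. Math. Sci. Ser. A 4 (1968), 51--130.
\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem{Ch} M.-D. Choi, The full C$^*$-algebra of the free group on two
generators, Pacific J. Math. 87 (1980), 41--48.
\bibitem{C74} A. Connes, Caract\'erisation des espaces vectoriels ordonn\'es
sous-jacents aux alg\`ebres de von Neumann, Ann. Inst. Fourier 24 (1974),
121--155.
\bibitem{Fr} T. Fritz, Tsirelson's problem and Kirchberg's conjecture, Rev.
Math. Phys. 24 (2012), 1250012.
\bibitem{Ha} U. Haagerup, The standard form of von Neumann algebras, Math.
Scand. 37 (1975), 271--283.
\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, A reduction method for
noncommutative $L_p$-spaces and applications, Trans. Amer. Math. Soc. 362
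(2010), 2125--2165.
\bibitem{HW1} U. Haagerup and C. Winsl\o w, The Effros--Mar\'echal topology in
the space of von Neumann algebras, Amer. J. Math. 120 (1998), 567--617.
\bibitem{HW2} U. Haagerup and C. Winsl\o w, The Effros--Mar\'echal topology in
the space of von Neumann algebras, II, J. Funct. Anal. 171 (2000), 401--431.
\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen,
MIP$^*$=RE, arXiv:2001.04383.
\bibitem{J+} M. Junge, M. Navascu\'es, C. Palazuelos, D. P\'erez-Garc\'ia,
V. B. Scholz and R. F. Werner, Connes' embedding problem and Tsirelson's
problem, J. Math. Phys. 52 (2011), 012102.
\bibitem{Ka} R. V. Kadison, A generalized Schwarz inequality and algebraic
invariants for operator algebras, Ann. of Math. 56 (1952), 494--503.
\bibitem{K93} E. Kirchberg, On non-semisplit extensions, tensor products and
exactness of group C$^*$-algebras, Invent. Math. 112 (1993), 449--489.
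\bibitem{K94} E. Kirchberg, Commutants of unitaries in UHF algebras and
functorial properties of exactness, J. Reine Angew. Math. 452 (1994), 39--77.
\bibitem{Oc} A. Ocneanu, \emph{Actions of discrete amenable groups on von
Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.
\bibitem{Oz} N. Ozawa, About the QWEP conjecture, Internat. J. Math. 15 (2004),
501--530.
\bibitem{Pi} G. Pisier, \emph{Tensor products of C$^*$-algebras and operator
spaces: the Connes--Kirchberg problem}, Cambridge Univ. Press, 2020.
\bibitem{Pi2} G. Pisier, Seemingly injective von Neumann algebras,
arXiv:2010.13743.
\bibitem{PS} R. T. Powers and E. St\o rmer, Free states of the canonical
anticommutation relations, Comm. Math. Phys. 16 (1970), 1--33.
\bibitem{St} E. St\o rmer, On the Jordan structure of C$^*$-algebras, Trans.
Amer. Math. Soc. 120 (1965), 438--447.
\bibitem{Wo} S. L. Woronowicz, Selfpolar forms and their applications to the
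C$^*$-algebra theory, Rep. Math. Phys. 6 (1974), 487--495.
\end{thebibliography}

\end{document}
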